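\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage{paralist}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\mR{{\mathbb R}}
\def\mZ{{\mathbb Z}}
\def\mM{{\mathbb M}}
\def\vu{{\mathbf u}}
\def\vv{{\mathbf v}}
\def\vw{{\mathbf w}}
\def\ve{{\mathbf e}}
\def\ep{\varepsilon}
\def\pa{\partial}
\def\om{\omega}
\def\la{\lambda}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\fco{{\mathsf F}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\Br{B_{\rm res}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}

\title{Uniform estimates for shallow water equations on an arbitrary fast rotating surface}
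\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rotating shallow water equations, singular limits, uniform estimates, variable Coriolis parameter, Morse functions, resonances, zonal flows}

\begin{document}

\begin{abstract}
We determine all closed oriented surfaces and smooth Coriolis parameters for which smooth solutions of the rotating shallow water equations obey uniform estimates as the Froude and Rossby numbers vanish. For a nonconstant Coriolis parameter this happens if and only if the parameter has exactly two critical points, both nondegenerate, and the ratio of the Froude number to the Rossby number stays bounded. No symmetry is assumed and the data may be ill-prepared. The general estimate loses finitely many derivatives. On a surface of revolution the same condition gives estimates with no loss.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\mM$ be a smooth, closed, connected, oriented Riemannian surface, $J$ the rotation of tangent vectors by a right angle, and $\fco\in C^\infty(\mM)$ a Coriolis parameter. We study the rotating shallow water equations
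\be\label{RSW}
\pa_t\vu+\nabla_\vu\vu=-\frac1\delta\nabla h-\frac\fco\ep J\vu,\qquad
\pa_th+\dv(h\vu)=-\frac1\delta\dv\vu,
\ee
with Froude number $\delta$ and Rossby number $\ep$. For $U=(\vu,h)$ and $\mu:=\delta/\ep$, put
\[
\cL_\pa U:=(\nabla h,\dv\vu),\qquad \cL_0U:=(\fco J\vu,0),\qquad G=G_\mu:=\mu^{-1}\cL_\pa+\cL_0 .
\]
Then \eqref{RSW} reads $\pa_tU+\ep^{-1}GU+B(U,U)=0$, with $B$ symmetric and bilinear. We write $\|\cdot\|_k$ for the $H^k(\mM)$ norm.

The large operator $\ep^{-1}G$ is skew-adjoint in $L^2$, but derivatives of $\fco$ produce terms of size $1/\ep$ in higher energy estimates. Cheng and Schochet \cite{CS19} overcame this for bounded $\mu$ on a surface of revolution, with metric $g_1dp_1^2+g_2dp_2^2$ in longitude and colatitude. They assumed that $\pa_1\fco=0$ and that
\be\label{beta}
\beta:=\pa_2\fco/\sqrt{g_1g_2}
\ee
is constant up to $O(\ep)$. Thus each surface of revolution admits essentially one nonconstant Coriolis parameter. Their later paper \cite{CS26} treats the round sphere. Our main theorem removes the symmetry and every relation between $\fco$ and the metric, and the condition that remains is necessary.

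\begin{theorem}\label{thm:main}
Let $\fco$ be nonconstant, and let $(\delta,\ep)\to(0,0)$ along a given sequence. The following are equivalent.
\begin{enumerate}[(i)]
\item $\fco$ has exactly two critical points, both nondegenerate, and $\delta/\ep$ is bounded.
\item For each integer $k\ge3$ there is an integer $K$ with the following property. Given a bounded set of data in $H^K$, there are $T,C>0$ such that, for all but finitely many $(\delta,\ep)$, the solutions of \eqref{RSW} exist on $[0,T]$ and satisfy $\|U(t)\|_k\le C$.
\item Every smooth datum has a nonzero multiple whose solutions, for all but finitely many $(\delta,\ep)$, exist on a common time interval and are uniformly bounded there in $H^4$.
\end{enumerate}
\end{theorem}

The number $K$ depends only on $k$. Condition (i) forces $\mM$ to be diffeomorphic to the sphere, but the metric is arbitrary. Constant $\fco$ is elementary: the Laplacian then commutes with $G$, and Lemma \ref{lem:energy} gives (ii) with $K=k$ on every surface and for every ratio $\delta/\ep$.

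In the setting of \cite{CS19} no derivatives are lost.

\begin{theorem}\label{thm:rev}
Let $\mM$ be a smooth surface of revolution diffeomorphic to the sphere, let $\pa_1\fco=0$, and suppose that $\beta$, extended continuously to the poles, has no zero. If $\delta/\ep$ is bounded, then (ii) holds with $K=k$ for every integer $k\ge3$. This remains true for the Coriolis parameter $\fco+\ep\fco_1$, where $\fco_1$ is bounded in $H^k$ and may depend on longitude.
\end{theorem}

The hypothesis on $\beta$ is the condition on $\fco$ in (i). By Theorem \ref{thm:main}, neither it nor the bound on $\delta/\ep$ can be weakened for any $k\ge4$.

For a surface in $\mR^3$ rotating about the $z$ axis, the natural $\fco$ is the $z$ component of the unit normal. If the Gauss curvature is positive, the Gauss map is a diffeomorphism, so $\fco$ is as in (i). Theorem \ref{thm:main} therefore covers, for instance, every triaxial ellipsoid rotating about any axis. On a surface of revolution about the $z$ axis, with radius $r$ given as a function of arclength, $\fco=r'$ and $\beta=r''/r$ is minus the curvature. There, positive curvature is necessary as well.

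The time-average theorem of \cite{CS19} also extends. Let $\Pi_0$ be the orthogonal projection onto $\ker G$, which consists of steady flows along the level curves of $\fco$.

\begin{corollary}
Under (i), the solutions in (ii) satisfy $\big\|(1-\Pi_0)\frac1t\int_0^tU\,dt'\big\|_{k-3}\le C'\ep/t$ for $0<t\le T$.
\end{corollary}

\begin{proof}
By \eqref{RSW}, $G\int_0^tU\,dt'=O(\ep)$ in $H^{k-1}$. Apply Lemma \ref{lem:ker}.
\end{proof}

Commuting operators were used on the equatorial $\beta$-plane in \cite{DMS}, and general sufficient conditions for uniform well-posedness appear in \cite{S14}. For the incompressible Euler equations, uniform estimates on the round sphere are proved in \cite{CM}, while the higher Sobolev estimates of \cite{T16} on general surfaces depend on the rotation rate. Theorem \ref{thm:rev} follows the commutator strategy of \cite{DMS,CS19}, with an operator built from the classical pseudomomentum \cite{R83}.

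Without symmetry we instead measure regularity by positive and negative powers of $G$ itself, and estimate only the nearly resonant part of the nonlinearity in these norms. The rest is removed by averaging, in the spirit of \cite{S94,GS}. The relation between interaction coefficients and frequencies that we use is a version of a classical one for resonant triads, see \cite{R81}. One interaction of three Rossby waves is critical. We control it with a Rellich identity, as in \cite{CHT}, and a bilinear virial argument in the manner of \cite{PV}.

\subsection{Loss of derivatives}
The following example shows that estimates with $K<2k$ are not stable under smooth perturbations of $\fco$.

\medskip
\noindent{\bf Example.} Take the round sphere and $\delta/\ep\to0$. By Lemma \ref{lem:lin}, a bound as in (ii) passes, with the same $C$ and for all $\tau\ge0$, to the flows $\vu=J\nabla\psi$ with $\pa_\tau\psi=\Delta^{-1}(J\nabla\fco\cdot\nabla\psi)$. For $\fco=z$ the spherical harmonic $Y_l^m$ has frequency $m/(l(l+1))$, up to a fixed sign. Let $n\ge2$ and $l=n(n+1)-1$. Then $Y_n^1$ and $Y_l^l$ lie in one eigenspace, and its other harmonics have orders $1<m<l$.

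Now let $\fco=z+\alpha\re(b(z)e^{i(l-1)p_1})$ with $b\in C_c^\infty(-1,1)$. Within that eigenspace the perturbation couples only $Y_n^1$ and $Y_l^l$. The coupling is nonzero for suitable $b$, because the Jacobian of $Y_n^1$ and $\overline{Y_l^l}$ is not identically zero. By first order perturbation theory for an isolated eigenvalue, at a time of order $1/\alpha$ the wave $Y_n^1$ has become a multiple of $Y_l^l$, up to an error in energy that vanishes with $\alpha$. So data in the unit ball of $H^K$ reach $H^k$ norm at least $cn^{2k-K}$. If $K<2k$, no single $C$ serves all $\fco$ in a $C^\infty$ neighbourhood of $z$.\hfill$\square$
\medskip

We do not determine the least $K$ for a fixed nonsymmetric pair $(\mM,\fco)$, nor whether $H^4$ can be replaced by $H^3$ in (iii).

Section \ref{sec:com} proves Theorem \ref{thm:rev}. Section \ref{sec:ker} compares the spectral decomposition of $G$ with Sobolev norms. Section \ref{sec:res} proves (i)$\Rightarrow$(ii) and Section \ref{sec:nec} proves (iii)$\Rightarrow$(i); the implication (ii)$\Rightarrow$(iii) is trivial. Section \ref{sec:geo}, which uses only the notation introduced below, contains two lemmas on the level curves of $\fco$.

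\section{\bf A commuting operator}\label{sec:com}

The real $L^2$ inner product $\langle\,,\rangle$ and the dot product are extended \emph{bilinearly} to complex fields. Outside Section \ref{sec:nec} we assume $0<\mu\le\mu_0$, and constants in $\lesssim$ and $\sim$ are independent of $\ep$ and $\mu$. Set
\[
\curl:=-\dv J,\qquad X:=J\nabla\fco,\qquad Y:=\nabla\fco,\qquad QU:=\curl\vu-\mu\fco h .
\]
Vector fields also act as derivations, and $\Delta^{-1}$ acts on functions of mean zero. From $\curl(\fco J\vu)=\dv(\fco\vu)$ and $\nabla_\vu\vu=(\curl\vu)J\vu+\frac12\nabla(\vu\cdot\vu)$ we get
\begin{align}
\label{QG}QGU&=\vu\cdot Y,\\
\label{Bform}B(U,U)&=\big((QU)J\vu,0\big)+\mu G\big(h\vu,\tfrac12\vu\cdot\vu\big).
\end{align}
For a smooth family of closed regular level curves $\gamma_c\subset\{\fco=c\}$, write $[f](c):=\oint_{\gamma_c}f\,dl/|Y|$. Then $\int[f]\,dc$ is the integral of $f$ over the region swept out, and the divergence theorem gives
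\be\label{flux}
\pa_c[\vw\cdot Y]=[\dv\vw].
\ee

\subsection{Energy inequality}
Put $\sigma:=2(\sqrt{1+\delta h}-1)/\delta$ and $W:=(\vu,\sigma)$. For small $\delta$ this change of variables preserves Sobolev bounds on bounded subsets of $L^\infty$. It turns \eqref{RSW} into the symmetric hyperbolic system
\be\label{sym}
\pa_tW+\cT W+\ep^{-1}GW=0,\qquad \cT:=\nabla_\vu+\tfrac\sigma2\cL_\pa .
\ee
For $k\ge3$ such a system is locally well posed in $H^k$, and solutions continue while their $C^1$ norm is bounded \cite[Ch.~16]{T3}. So only a priori estimates are needed.

\begin{lemma}\label{lem:energy}
Let $\beta$ be any positive smooth function, and $A_2:=-\cL_\pa^2+\curl^*\beta^{-1}\curl$, with $\curl$ acting on the velocity. Let $A-A_2$ be a differential operator of order at most one, with coefficients bounded in $C^\infty$. Then $|\langle A^kW,\cT W\rangle|\lesssim\|W\|_{C^1}\|W\|_k^2$ for $k\ge1$.
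\end{lemma}

\begin{proof}
Since $A^k-A_2^k$ has order $2k-1$, we may take $A=A_2$. This operator commutes with $\cL_\pa$, and $\nabla_\vu$ has scalar principal symbol, so $[A_2^j,\cT]$ has order $2j$. For $j=\lfloor k/2\rfloor$, Moser's inequalities give $\|[A_2^j,\cT]W\|_{k-2j}\lesssim\|W\|_{C^1}\|W\|_k$. With $V=A_2^jW$, it remains to bound $\langle V,\cT V\rangle$ for even $k$, and
\[
\langle\cL_\pa V,\cL_\pa\cT V\rangle+\langle\beta^{-1}\curl V,\curl\cT V\rangle
\]
for odd $k$. The operators $[\cL_\pa,\cT]$ and $\curl\cT-\nabla_\vu\curl$ have order one, while $\cT+\cT^*$ and $\nabla_\vu+\nabla_\vu^*$ have order zero. All have coefficients $O(\|W\|_{C^1})$, so integration by parts finishes the proof.
\end{proof}

\subsection{Surfaces of revolution}
Under the hypotheses of Theorem \ref{thm:rev}, $X=|\beta|Z$ for one of the Killing fields $Z=\pm\pa_1$. The function $|\beta|$ is $2\pi$ divided by the period of $X$, so it is smooth by Lemma \ref{lem:circle}.

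\begin{lemma}\label{lem:com}
Let $\cN U:=(hZ,Z\cdot\vu)$. Then $\cP:=Q^*|\beta|^{-1}Q+\mu\cN$ commutes with $G$.
\end{lemma}

\begin{proof}
The commutator is symmetric, with quadratic form $2\langle\cP U,GU\rangle$. By \eqref{QG}, $\vu\cdot Y=|\beta|\,Z\cdot J\vu$ and $\int hZh=0$,
\begin{align*}
\langle\cP U,GU\rangle&=\int(\curl\vu-\mu\fco h)\,Z\cdot J\vu+\int\big(\mu\fco h\,Z\cdot J\vu+(Z\cdot\vu)\dv\vu\big)\\
&=\int Z\cdot\big(\nabla_\vu\vu+\vu\dv\vu-\tfrac12\nabla|\vu|^2\big)=\int\big(\tfrac12|\vu|^2\dv Z-\vu\cdot\nabla_\vu Z\big).
\end{align*}
This vanishes because $Z$ is a Killing field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rev}]
The symmetric operator $A:=-(\mu G)^2+\cP+C_0$ commutes with $G$ and has the form in Lemma \ref{lem:energy}. It is elliptic with positive principal symbol, so $\langle A^kW,W\rangle\sim\|W\|_k^2$ for large $C_0$. By \eqref{sym},
\[
\tfrac d{dt}\langle A^kW,W\rangle\lesssim\big(\|W\|_k+\|\fco_1\|_k\big)\|W\|_k^2,
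\]
which gives a uniform bound on a uniform interval.
\end{proof}

\section{\bf Zonal flows and the spectrum of the large operator}\label{sec:ker}

In this section and the next we assume (i). By Lemma \ref{lem:circle}, the level curves of $\fco$ are the orbits of a smooth area-preserving circle action $\varphi_\theta$. Let $\Av$ denote the average over this action.

\begin{lemma}\label{lem:ker}
For every integer $k\ge0$, $\|\Pi_0U\|_k\lesssim\|U\|_k$. If $\Pi_0U=0$, then $U=GU'$ with $\Pi_0U'=0$ and $\|U'\|_k\lesssim\|U\|_{k+2}$.
\end{lemma}

\begin{proof}
By \eqref{QG} and since $\mM$ is a sphere, $\ker G$ consists of the pairs $(J\nabla\psi,\eta)$ with $X\psi=0$ and $\nabla\eta=\mu\fco\nabla\psi$. It contains $(0,1)$, and $(J\nabla\phi,\mu\Delta^{-1}\dv(\fco\nabla\phi))$ for every smooth invariant $\phi$. Testing against these shows that $\Pi_0U=0$ implies
\be\label{orth}
\int h=0,\qquad \Av r=0,\quad\text{where }r:=\curl\vu-\mu\dv(\fco\nabla\Delta^{-1}h).
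\ee
For general $U$, write $\Pi_0U=(J\nabla\psi,\eta)$ and apply \eqref{orth} to $U-\Pi_0U$. This gives
\[
\bar\Delta\psi=\Av\big(\curl\vu-\mu\dv(\fco\nabla\Delta^{-1}(h-\eta))\big),\qquad\bar\Delta:=\int_0^1\varphi_\theta^*\,\Delta\,\varphi_{-\theta}^*\,d\theta .
\]
The operator $\bar\Delta$ is elliptic with smooth coefficients. Together with $\nabla\eta=\mu\fco\nabla\psi$, this yields $\|\Pi_0U\|_{k+1}\lesssim\|U\|_{k+1}+\|\Pi_0U\|_k$. The first claim follows by induction.

If $\Pi_0U=0$, use \eqref{orth} and Lemma \ref{lem:circle} to solve $X\psi=-r$ with $\|\psi\|_{k+1}\lesssim\|U\|_{k+2}$. Put $\vu':=\mu\nabla\Delta^{-1}h+J\nabla\psi$. Then $\curl(\vu-\fco J\vu')=r+X\psi=0$, so $\vu-\fco J\vu'=\nabla p$ with $p$ of mean zero. Take $U':=(1-\Pi_0)(\vu',\mu p)$.
\end{proof}

Write the spectral values of $G$ as $i\om$. For $a\in2^{\mZ}$ let $\Pi_a$ be the spectral projection onto the \emph{block} $a\le|\om|<2a$. The kernel is the block $a=0$. Set
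\[
\la_a:=1+a^{-1}+\mu a\quad(a\ne0),\qquad\la_0:=1.
\]
Sums over $a$ run over nonempty blocks only.

\begin{lemma}\label{lem:blocks}
For $a\ne0$ and integers $k\ge0$,
\[
\|\Pi_aU\|_k\lesssim\la_a^k\|U\|_0,\qquad\|\Pi_aU\|_0\lesssim\la_a^{-k}\|U\|_{2k},\qquad\|\Pi_aU\|_{-2k}\lesssim\la_a^{-k}\|U\|_0 .
\]
In particular, each such block is spanned by finitely many smooth eigenvectors. Moreover $\sum_a\la_a^{-1}\lesssim1$.
\end{lemma}

\begin{proof}
Elliptic regularity for $(\dv,\curl)$ gives $\|U\|_{k+1}\lesssim\mu\|GU\|_k+\|QU\|_k+\|U\|_k$. On the range of $\Pi_a$ we have $\|QU\|_k\lesssim\|G^{-1}U\|_k$ by \eqref{QG}, and the first bound follows by induction. Iterating Lemma \ref{lem:ker} gives $\|\Pi_aU\|_0\lesssim a^k\|U\|_{2k}$. Also $\|\Pi_aU\|_0\le(\mu a)^{-k}\|(\mu G)^kU\|_0$. These prove the second bound, and the third is its dual.

The spectrum of $G$ lies within $\sup|\fco|$ of that of $\mu^{-1}\cL_\pa$, and $0$ is isolated in the spectrum of $\cL_\pa$. Hence a nonempty block has $a\lesssim1$ or $\mu a\gtrsim1$, which bounds the sum.
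\end{proof}

For an integer $s\ge1$ let $w(\om):=\om^{-2s}+1+(\mu\om)^{2s}$ for $\om\ne0$, and $w(0):=1$. We also write $w$ for the operator $w(-iG)$, and put $|U|_s:=\|w^{1/2}U\|_0$. The linear flow preserves this norm, and Lemma \ref{lem:blocks} gives
\be\label{sandwich}
\|U\|_0+\|(1-\Pi_0)U\|_{s-1}\lesssim|U|_s\lesssim\|U\|_{2s+2}.
\ee

\section{\bf Resonances and uniform estimates}\label{sec:res}

\subsection{Splitting the nonlinearity}
Let $U_1,U_2,U_3$ be eigenvectors with eigenvalues $i\om_j$, lying in blocks $a_j$, and put $\Omega:=\om_1+\om_2+\om_3$. A function $m(\om_1,\om_2,\om_3)$ acts on a trilinear form by multiplying its values on such triples. In particular it defines $B_m$ through
\[
\langle B_m(U_1,U_2),U_3\rangle=m\,\langle B(U_1,U_2),U_3\rangle .
\]
On a given triple of blocks, let $\|m\|$ be the infimum of the total variation of $\pi$ over representations $m=\int m_1^\tau(\om_1)m_2^\tau(\om_2)m_3^\tau(\om_3)\,d\pi(\tau)$ with $|m_j^\tau|\le1$. This norm is submultiplicative. On any three spectral subspaces of these blocks, $m$ increases the $L^2$ norm of a trilinear form by a factor at most $\|m\|$.

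Fix a real even $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put $R:=8(\la_{a_1}\la_{a_2}\la_{a_3})^2$. Let $\Br$ and $\Phi$ be the operators $B_m$ with
\[
m=\chi(R\Omega)\qquad\text{and}\qquad m=i\,\frac{1-\chi(R\Omega)}\Omega
\]
respectively, on the triples with $\max_j\la_{a_j}\le1/\ep$ and $(a_1,a_2,a_3)\ne0$, and with $m=0$ on all other triples. Let $\cR$ have $m=1/\ep$ if $\max_j\la_{a_j}>1/\ep$, and $m=0$ otherwise. All three preserve real fields.

The form $\langle B(U_1,U_2),U_3\rangle$ vanishes on three kernel elements, by \eqref{Bform} and because their velocities are parallel. Hence, with $\cD:=\pa_t+\ep^{-1}G$,
\be\label{split}
B(U,V)=\Br(U,V)+\ep\big\{\cD\Phi(U,V)-\Phi(\cD U,V)-\Phi(U,\cD V)+\cR(U,V)\big\}.
\ee

The functions $\chi(x)$, $x\chi(x)$ and $(1-\chi(x))/x$ lie in $H^1(\mR)$, so they have integrable Fourier transforms. Thus $\|\chi(R\Omega)\|\lesssim1$ and $\|\Omega\chi(R\Omega)\|\lesssim1/R$, and all three multipliers satisfy $\|m\|\lesssim R$. By Lemmas \ref{lem:ker} and \ref{lem:blocks}, each triple of blocks then contributes at most $CR(\la_{a_1}\la_{a_2}\la_{a_3})^{-3}\|U\|_{l'}\|V\|_{l'}$ to the $H^l$ norm, for some $l'$ depending only on $l$. Summing,
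\be\label{loss}
\|\Br(U,V)\|_l+\|\Phi(U,V)\|_l+\|\cR(U,V)\|_l\lesssim\|U\|_{l'}\|V\|_{l'} .
\ee

Where $\chi(R\Omega)\ne0$ we have
\be\label{supp}
|\Omega|\le1/R\le a_j/8\qquad\text{for each nonzero }a_j .
\ee
So at most one $a_j$ vanishes in any term of $\Br$. Integrating by parts to keep derivatives off that factor, we obtain
\be\label{crude}
|\langle\Br(U_1,U_2),U_3\rangle|\lesssim|U_1|_3|U_2|_3|U_3|_3 .
\ee
For the same reason, $\Pi_0\Br(U,V)$ depends only on $(1-\Pi_0)U$ and $(1-\Pi_0)V$. For fixed $\ep$ and $\mu$, the operator $\Br$ maps $L^2\times L^2$ continuously into a finite-dimensional space of smooth fields.

\subsection{The resonant energy estimate}
We first treat the critical interaction. For $U_j=(\vu_j,h_j)$ and $q_j=QU_j$, let
\[
T_1:=\int q_1\,J\vu_2\cdot\vu_3,\qquad H:=\int(h_1\vu_2\cdot\vu_3+h_2\vu_3\cdot\vu_1+h_3\vu_1\cdot\vu_2),
\]
and define $T_2,T_3$ by cyclic permutation.

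Given $N\ge1$, write $\phi=\cO(N^p)$ if $\|\phi\|_j\le C_jN^{p+j}$ for all $j\ge0$. The inequality $\|\phi\|_{L^\infty}^2\lesssim\|\phi\|_0\|\phi\|_2$ gives $\cO(N^p)\cO(N^{p'})=\cO(N^{p+p'+1})$. Call a function $\phi$ a \emph{quasimode} if
\[
\phi=\cO(1)\quad\text{and}\quad(\Delta+i\nu X)\phi=\cO(N)\quad\text{for some real $\nu$ with }|\nu|\lesssim N .
\]
If $S$ is a fixed scalar pseudodifferential operator of integer order $p\ge0$, then $N^{-p}S\phi$ is again a quasimode with the same $\nu$, since $[\Delta+i\nu X,S]\phi=\cO(N^{p+1})$. We fix finitely many smooth vector fields $\ve_j$ such that $\vw=\sum_j(\vw\cdot\ve_j)\ve_j$ for all $\vw$.

\begin{lemma}\label{lem:cluster}
Let $0<a_1,a_2,a_3<1$, with $a_1\sim a_2\sim1/N$, and let $U_j$ be unit vectors in these blocks. For $j=1,2$ suppose that the spectrum of $U_j$ lies in a window $\{n_j\le1/\om<n_j+1\}$. Then
\[
|T_2|+|T_3|+|H|\lesssim N(N^2a_3)^n\qquad\text{for each integer }n\ge9 .
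\]
\end{lemma}

\begin{proof}
Write $\vu_j=J\nabla\psi_j+\nabla\zeta_j$, so that $\Delta\zeta_j$ is the height component of $\mu GU_j$. For $j=1,2$, Lemma \ref{lem:blocks} gives $U_j=\cO(1)$, $\nabla\zeta_j=\cO(1/N)$ and $G^{-1}U_j=-in_jU_j+\cO(1)$. Then \eqref{QG} gives $(\Delta-in_jX)\psi_j=\cO(1)$. Applying a vector field to this equation shows that $\vu_j\cdot\ve$ is a quasimode for every fixed smooth $\ve$. So is $q_j/N$.

Next, $X\psi_3=Y\zeta_3-QGU_3$ by \eqref{QG}. Commuting $X$ with $J\ve$ and using Lemma \ref{lem:blocks},
\[
\|\vu_3\cdot\ve\|_{-2n}+\|X(\vu_3\cdot\ve)\|_{-2n}\lesssim\|U_3\|_{-2n}+\|GU_3\|_{-2n+2}\lesssim a_3^n .
\]
By Lemma \ref{lem:quasi}, $|\int\phi_1\phi_2\,\vu_3\cdot\ve|\lesssim(N^2a_3)^n$ for any quasimodes $\phi_1,\phi_2$. Both $T_2$ and the first term of
\be\label{T3}
T_3=-\int\vu_3\cdot J\nabla(J\vu_1\cdot\vu_2)-\mu\int\fco h_3\,J\vu_1\cdot\vu_2
\ee
are $N$ times a finite sum of such integrals. The second term and $H$ pair $U_3$ with a field that is $\cO(N)$. They are therefore bounded by $CN^{2n+1}\|U_3\|_{-2n}$.
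\end{proof}

\begin{lemma}\label{lem:tri}
For $s\ge12$, the form $\cE(U_1,U_2,U_3):=2\sum_{\rm cyclic}\langle\Br(U_1,U_2),wU_3\rangle$ satisfies
\[
|\cE(U_1,U_2,U_3)|\lesssim|U_1|_s|U_2|_s|U_3|_s .
\]
\end{lemma}

\begin{proof}
On eigenvectors, \eqref{Bform} gives
\[
I_3:=2\langle B(U_1,U_2),U_3\rangle=T_1-T_2-i\mu\om_3H,
\]
and $I_1,I_2$ are defined cyclically. By \eqref{QG}, $i\om_jq_j=\vu_j\cdot Y$. Any three vectors in a plane satisfy $\sum_{\rm cyclic}(J\vu_2\cdot\vu_3)\vu_1=0$, so $\sum_j\om_jT_j=0$. It follows that
\[
\om_1I_2-\om_2I_1=\Omega T_3,\qquad\om_1I_3-\om_3I_1=-\Omega T_2 .
\]
With $w_j=w(\om_j)$ and $\om_1\ne0$, the value of $\cE$ on the retained triples is thus
\be\label{key}
\chi(R\Omega)\sum_jw_jI_j=\frac{\chi(R\Omega)}{\om_1}\Big\{I_1\sum_j\om_jw_j+\Omega\,(w_2T_3-w_3T_2)\Big\}.
\ee

By symmetry we may restrict to $a_1\ge a_2\ge a_3$. Then $a_1\sim a_2>0$ by \eqref{supp}. Put
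\[
N:=\la_{a_1}\sim\la_{a_2},\qquad\la:=\la_{a_3},\qquad z:=\la/N^2 .
\]
Since $\om w(\om)$ is an odd Laurent polynomial, $\om_1w_1+\om_2w_2=(\Omega-\om_3)\,d(\om_1,\om_2)$, where $d$ is a Laurent polynomial with $\|d\|\lesssim N^{2s}$. The multipliers of $I_1,T_2,T_3$ in \eqref{key} therefore have norm at most $Ca_1^{-1}(a_3+1/R)(N^{2s}+\la^{2s})$. Let $\cB$ be the largest $L^2$ norm of these three forms on the given blocks. The blocks contribute at most $C\kappa\prod_j|\Pi_{a_j}U_j|_s$, where
\[
\kappa:=\frac{a_3+1/R}{a_1}\,(\la^{-s}+z^s)\,\cB .
\]
By Cauchy--Schwarz in $a_1\sim a_2$, it suffices to bound the sum of these coefficients over $a_3$, uniformly in $a_1$ and $a_2$.

By \eqref{T3} and $\mu a_1\le N$, each form on unit vectors pairs $U_3$ with a field that is $\cO(N^2)$ and has $L^1$ norm $O(N)$. Hence Lemma \ref{lem:blocks} gives
\be\label{Bbounds}
\cB\lesssim N^2z^{-n}\quad(n\ge0),\qquad\qquad\cB\lesssim N\la\quad\text{if }a_3\ne0 .
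\ee
If $a_3=0$, then $\kappa\lesssim N^{-4}\cdot N\cdot N^2\le1$.

Let $a_3\ne0$, so that $1/R\le a_3$. From $a_3\le a_1$ we get $a_3N/a_1\le\la$. The term of $\kappa$ containing $\la^{-s}$ is therefore $O(\la^{2-s})$, which is summable. For the term containing $z^s$ there are three cases.

If $a_3\ge1$, then $\la\lesssim N$, so $z^s\lesssim\la^{-s}$ and the previous bound applies.

If $a_3<1\le a_1$, then $a_3\sim1/\la$, and \eqref{Bbounds} bounds the term by $Cz^{s-1-n}$. Taking $n=s-2$ or $n=s$ gives $C\min(z,1/z)$. This is summable over dyadic $a_3$.

If $a_1<1$, then $a_1\sim1/N$ and $a_3\sim1/\la$. Split the first two blocks into the windows of Lemma \ref{lem:cluster}. By \eqref{supp}, $|1/\om_1+1/\om_2|\lesssim N^2a_3\sim1/z$. So each window of either block interacts with $O(1+1/z)$ windows of the other. By Lemma \ref{lem:cluster} and Cauchy--Schwarz, we may replace $\cB$ by $(1+1/z)Nz^{-n}$ for any $n\ge9$. The term is then at most $C(1+1/z)z^{s-1-n}$. Taking $n=s-3$ or $n=s$ again gives $C\min(z,1/z)$.
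\end{proof}

\subsection{Proof that (i) implies (ii)}
Fix $k$. The construction below has finitely many steps, each costing finitely many derivatives. We call a family \emph{bounded} if it is uniformly bounded in $C([0,T];H^l)$, where $l$ can be made as large as needed by increasing $K$. The symbol $O(\ep^j)$ has the corresponding meaning. The time $T$ depends on $K$ and on the size of the datum $U^0$.

\emph{Step 1: the resonant system.} Solve $\cD V+\Br(V,V)=0$ with $V(0)=U^0$. After conjugation by the linear flow this is an ordinary differential equation. By Lemma \ref{lem:tri},
\[
\tfrac d{dt}|V|_s^2=-\tfrac13\cE(V,V,V)\lesssim|V|_s^3 .
\]
If $K\ge2s+2$, then $|V|_s\lesssim1$ on a uniform interval $[0,T]$. By \eqref{sandwich}, $(1-\Pi_0)V$ is bounded. Since $\pa_t\Pi_0V=-\Pi_0\Br(V,V)$ depends only on $(1-\Pi_0)V$, \eqref{loss} and Lemma \ref{lem:ker} show that $V$ is bounded. So is $\cD V$.

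\emph{Step 2: its linearization.} Let $\cD V'+2\Br(V,V')=g$, with $g$ and $V'(0)$ bounded. By Lemma \ref{lem:tri} and \eqref{crude},
\[
4|\langle\Br(V,V'),wV'\rangle|=|\cE(V,V',V')-2\langle\Br(V',V'),wV\rangle|\lesssim|V|_{2s+3}|V'|_s^2 .
\]
Gronwall's inequality bounds $|V'|_s$ on $[0,T]$. As in Step 1, $V'$ and $\cD V'$ are bounded.

\emph{Step 3: approximate solutions.} For each $j\ge1$ we construct $U^{(j)}=V+O(\ep)$ such that
\[
\cD U^{(j)}+B(U^{(j)},U^{(j)})=\ep^jg_j,\qquad U^{(j)}(0)=U^0+\ep^jd_j,
\]
with $g_j,d_j$ bounded. By \eqref{split} and \eqref{loss}, we can take $U^{(1)}=V-\ep\Phi(V,V)$. Given $U^{(j)}$, let $V'$ be as in Step 2 with $g=-g_j$ and $V'(0)=-d_j$, and set
\[
U^{(j+1)}:=U^{(j)}+\ep^j\big(V'-2\ep\Phi(V,V')\big).
\]
Its residual is $\ep^j\{g_j+\cD V'+2B(V,V')-2\ep\cD\Phi(V,V')\}+O(\ep^{j+1})$. The braces are $O(\ep)$ by \eqref{split} and \eqref{loss}.

\emph{Step 4: stability.} Take $j=(k+1)^2$, and $K$ so large that these bounds hold in $H^{k+1}$. Let $W$ and $\widetilde W$ be the exact solution and $U^{(j)}$ in the variables of \eqref{sym}. Work on the maximal subinterval of $[0,T]$, starting at $0$, on which $\|W-\widetilde W\|_k\le1$. There both are bounded in $C^1$. As $G$ is skew-adjoint, the $L^2$ estimate for the difference gives $\|W-\widetilde W\|_0\lesssim\ep^j$.

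Apply Lemma \ref{lem:energy} with $\beta=1$ and $A=1+A_2=1-\Delta$. This operator commutes with $\cL_\pa$, and $[A^{k+1},\cL_0]$ has order $2k+1$. In the norm defined by $A^{k+1}$ we get
\[
\tfrac d{dt}\|W\|_{k+1}\lesssim\|W\|_{k+1}+\ep^{-1}\|W\|_k\lesssim\|W\|_{k+1}+\ep^{-k-1}\|W\|_0 .
\]
Thus $\|W\|_{k+1}\lesssim\ep^{-k-1}$, and interpolation gives $\|W-\widetilde W\|_k\lesssim\ep^{j/(k+1)-k}=\ep$. For small $\ep$ the subinterval is therefore all of $[0,T]$, which proves (ii).\hfill$\square$

\section{\bf Necessity}\label{sec:nec}

Pass to a subsequence along which $\delta/\ep$ converges. In this section $\mu\in[0,\infty]$ denotes the limit. For $\mu>0$ let $S(\tau):=e^{-\tau G_\mu}$, with $G_\infty:=\cL_0$. For $\mu=0$ we take only data with $\dv\vu=0$ and $h=0$, and let $S(\tau):=e^{-\tau\mathbb P\fco J}$, where $\mathbb P$ is the orthogonal projection onto divergence-free fields. These groups are unitary and preserve smoothness. For $\mu<\infty$ their orbits solve
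\be\label{lin}
\pa_\tau\vu+\nabla p+\fco J\vu=0,\qquad\mu\,\pa_\tau h+\dv\vu=0,\qquad h=\mu p .
\ee

\begin{lemma}\label{lem:lin}
Let $k\ge3$. If the solutions of \eqref{RSW} with a fixed smooth datum $U^0$ satisfy $\|U(t)\|_k\le C$ on a fixed interval, then $\|S(\tau)U^0\|_k\le C$ for all $\tau\ge0$.
\end{lemma}

\begin{proof}
Fix $\tau$. By Duhamel's formula, $U(\ep\tau)-e^{-\tau G_{\delta/\ep}}U^0=O(\ep\tau)$ in $L^2$. Moreover $e^{-\tau G_{\delta/\ep}}U^0\to S(\tau)U^0$ in $L^2$. Indeed, $S(\tau)U^0$ solves the equation $\pa_\tau U+G_{\delta/\ep}U=0$ up to a vanishing error if $\mu>0$, and $(\vu,\delta p/\ep)$ does so if $\mu=0$. Conclude by weak lower semicontinuity.
\end{proof}

Assume (iii). If $\mu=\infty$, the $H^1$ norm of $e^{-\tau\fco J}\vu^0$ is unbounded whenever $|\vu^0||Y|\not\equiv0$. So no subsequence has $\mu=\infty$, and $\delta/\ep$ is bounded.

For a smooth $q^0$ of mean zero, take $U^0=(\vu^0,0)$ with $\vu^0=J\nabla\Delta^{-1}q^0$. By the mean ergodic theorem, the time-averages of $S(\tau)U^0$ converge in $L^2$ to a steady state $V=(\vv,\eta)$. It depends linearly on $q^0$, and $\|V\|_0\lesssim\|q^0\|_0$. By Lemma \ref{lem:lin} the averages are bounded in $H^4$, so they converge in $C^2$. Since $\pa_\tau QU=-\vu\cdot Y$,
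\be\label{cons}
QV(x)=q^0(x),\qquad\pa_\ve QV(x)=\pa_\ve q^0(x)
\ee
at every critical point $x$ of $\fco$, and for every null vector $\ve$ of its Hessian there. Averaging also gives $\dv\vv=0$, $\vv\cdot Y=0$ and $\nabla\eta=-\mu\fco J\vv$.

By Sard's theorem, $\fco$ has a closed regular level curve. Transport it by the flow of $Y/|Y|^2$ for as long as possible in both directions. This gives an open cylinder $\mathcal C$ of level curves $\gamma_c$, $c_-<c<c_+$. On $\mathcal C$ we have
\be\label{steady}
\vv=\alpha(\fco)X,\quad\eta=\eta(\fco),\quad\eta'(c)=\mu c\,\alpha(c),\qquad QV=\alpha'|Y|^2+\alpha\Delta\fco-\mu\fco\eta .
\ee
Let $\Sigma$ be the set of limit points of $\gamma_c$ as $c\to c_+$. By maximality it contains a critical point $x_+$.

\emph{Step 1: every point of $\Sigma$ is critical.} Suppose some point of $\Sigma$ is regular. Then all $\gamma_c$ with $c$ in an interval $I=[c_1,c_+)$ cross a fixed flow box of $Y/|Y|^2$ around it. Restricting $V$ to the box shows that $\alpha'$ is bounded on $I$, and that $\|\alpha\|_{L^2(I)}+\|\eta\|_{L^2(I)}\lesssim\|q^0\|_0$. By \eqref{steady}, $\sup_I|\eta|\lesssim\|q^0\|_0$.

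From \eqref{lin} and \eqref{flux} we have $\pa_\tau[\vu\cdot X]=-c[\vu\cdot Y]$ and $\pa_c[\vu\cdot Y]=-\mu\pa_\tau[h]$. Integrating and averaging in time gives, for some constant $\kappa$,
\[
\alpha(c)\,[|Y|^2]=[\vu^0\cdot X]+\mu c\int_{c_1}^c[\eta]\,dc'+\kappa c .
\]
On $I$, the factor $[|Y|^2]$ is bounded below because of the box, and bounded above because its derivative $[\Delta\fco]$ is integrable. Since $\pa_c[\vu^0\cdot X]=[q^0]$, the first two terms on the right are $O(\|q^0\|_0)$ uniformly on $I$. The $L^2(I)$ bound on $\alpha$ now gives $|\kappa|\lesssim\|q^0\|_0$, and hence $\sup_I|\alpha|\lesssim\|q^0\|_0$.

Approach $x_+$ within $\mathcal C$ in \eqref{steady}, and use \eqref{cons}. We obtain $|q^0(x_+)|\lesssim\|q^0\|_0$ for all $q^0$, which is false.

\emph{Step 2: there are exactly two critical points.} Suppose that the diameter of $\gamma_c$ does not tend to $0$ as $c\to c_+$. Then some sequence of these curves has a connected Hausdorff limit containing four distinct points, all critical by Step 1. By \eqref{steady}, the restrictions of the functions $QV$ to any one $\gamma_c$ span a space of dimension at most three. By continuity of determinants, so do their values at the four points. This contradicts \eqref{cons}, as $q^0$ takes arbitrary values there.

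So for $c$ near $c_+$, the curve $\gamma_c$ bounds a disc $D_c$ whose diameter tends to $0$. The connected set $\mathcal C\cap\{\fco<c\}$ is too large to lie in $D_c$, so $\mathcal C\cap\{\fco>c\}$ does. Hence $\Sigma=\{x_+\}$ and $x_+\in D_c$. The other end is likewise a point $x_-$. Now $\mathcal C$ is open and closed in the connected set $\mM\setminus\{x_+,x_-\}$, so it equals that set.

\emph{Step 3: they are nondegenerate.} Use coordinates $x$ centred at $x_+$; the other point is treated in the same way. Write $\vv=J\nabla\psi$ locally, with $\psi\in C^3$ and $\psi(0)=0$. The function $\psi$ is constant on each $\gamma_c$, and each small $\gamma_c$ meets every ray from $0$. Comparing opposite rays shows that the first nonzero Taylor term of $\psi$ cannot have degree $1$ or $3$.

Any two such functions $\psi$ have parallel gradients, so their Hessians at $0$ are linearly dependent. The conditions $\nabla^2\psi(0)=0$ and $\eta(0)=0$ therefore define a space $\mathcal Z$ of data $q^0$ of codimension at most two. For $q^0\in\mathcal Z$ the Taylor polynomial of $\psi$ of degree three vanishes, so
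\be\label{small}
\vv=o(|x|^2),\qquad\eta=o(|x|^3),\qquad QV=o(|x|).
\ee
If $\nabla^2\fco(0)=0$, then \eqref{cons} shows that $q^0(0)$ and $\nabla q^0(0)$ vanish on $\mathcal Z$. These are three independent conditions, a contradiction.

Suppose $\nabla^2\fco(0)$ has rank one. By the Morse lemma with parameters, we can choose coordinates in which $c_+-\fco=x_1^2+f(x_2)$, with $0\le f=O(x_2^4)$. Some $q^0\in\mathcal Z$ equals a nonzero combination of $1,x_2,x_2^2$ near $0$. By \eqref{cons} and \eqref{small}, we may take it to be $x_2^2$ there. Equations \eqref{lin} conserve $\int_{D_c}(\curl\vu-\mu ch)$, so
\[
\int_{D_c}x_2^2=\alpha(c)\int_{D_c}\Delta\fco-\mu c\int_{D_c}\eta .
\]
Put $\varrho=c_+-c$. Evaluating \eqref{small} on the $x_1$ axis gives $|\alpha(c)|+\sup_{D_c}|\eta|=o(\varrho^{1/2})$. So the mean of $x_2^2$ over $D_c$ is $o(\varrho^{1/2})$.

On the other hand, $D_c$ lies in $\{|x_1|\le\varrho^{1/2}\}$ and contains $\{|x_1|\le\varrho^{1/2}/2,\ |x_2|\le b\varrho^{1/4}\}$ for a fixed $b>0$. Hence $|x_2|\ge b\varrho^{1/4}/4$ on at least half of its coordinate area. This contradiction proves (i).\hfill$\square$

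\section{\bf The geometry of the level curves}\label{sec:geo}

Here $\fco$ has exactly two critical points, both nondegenerate. Every other level set is then a single closed orbit of $X$, and $[f]$ is the integral of $f$ over one period.

\begin{lemma}\label{lem:circle}
The period $P$ of $X$ extends to a smooth positive function on $\mM$, and $PX$ generates a smooth area-preserving action $\varphi_\theta$ of $\mR/\mZ$. If $\Av r=0$, then $X\psi=r$ has a solution with $\|\psi\|_k\lesssim\|r\|_k$.
\end{lemma}

\begin{proof}
Near a critical point choose coordinates with $\fco=\text{const}\pm|x|^2/2$, and write the area form as $\varrho(x)\,dx$. Then $X=\pm\varrho^{-1}(x_1\pa_2-x_2\pa_1)$. So $P$ is $2\pi$ times the rotational average of $\varrho$, which is smooth and positive. Also $\dv(PX)=XP=0$. Finally, take $\psi=P\int_0^1\theta\,r\circ\varphi_\theta\,d\theta$.
\end{proof}

The last lemma gains a factor $N$ over the product estimate $\phi_1\phi_2=\cO(N)$.

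\begin{lemma}\label{lem:quasi}
For quasimodes $\phi_1,\phi_2$, any smooth $\phi_3$ and any integer $n\ge9$,
\[
\Big|\int\phi_1\phi_2\phi_3\Big|\lesssim N^{2n}\big(\|\phi_3\|_{-2n}+\|X\phi_3\|_{-2n}\big).
\]
\end{lemma}

\begin{proof}
Put $f:=(1-\Delta)^{-n}\phi_3$. Since $[X,(1-\Delta)^{-n}]$ has order $-2n$, it suffices to show
\be\label{goal}
\Big|\int f\,(1-\Delta)^n(\phi_1\phi_2)\Big|\lesssim N^{2n}\qquad\text{if }\|f\|_0+\|Xf\|_0\le1 .
\ee

\emph{Step 1: derivatives across the level curves.} Let $\phi$ be a quasimode and $g:=(\Delta+i\nu X)\phi$. Define
\[
\ell:=|\nabla\phi|^2+\nu\re(i\phi X\bar\phi),\qquad\vw:=2\re\big((Y\bar\phi)\nabla\phi\big)-\ell\,Y+\nu\re(i\phi Y\bar\phi)\,X .
\]
The product rule gives
\[
\dv\vw=2\re(gY\bar\phi)+O\big(|\nabla\phi|^2+N|\phi||\nabla\phi|\big),\qquad\Delta|\phi|^2=2\ell+2\re(g\bar\phi).
\]
Thus $\|\dv\vw\|_{L^1}\lesssim N^2$. By \eqref{flux}, $[\vw\cdot Y]=2[|Y\phi|^2]-[|Y|^2\ell]$ is $O(N^2)$ uniformly in $c$.

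The function $\rho(c):=[|Y|^4|\phi|^2]$ vanishes at both ends of the range of $\fco$. By \eqref{flux},
\[
\rho'=\big[\big(\nabla(|Y|^2|\phi|^2)+(\Delta\fco)|\phi|^2Y\big)\cdot Y\big].
\]
So $\|\rho\|_{L^1}\lesssim1$ and $\|\rho\|_{L^\infty}\le\|\rho'\|_{L^1}\lesssim N$. A second use of \eqref{flux} gives $\rho''=2[|Y|^2\ell]+O_{L^1}(N)$. Therefore
\[
4[|Y\phi|^2]=\rho''+O_{L^\infty}(N^2)+O_{L^1}(N).
\]
Add these identities for two quasimodes $\phi,\tilde\phi$, multiply by $\rho+\tilde\rho$, and integrate in $c$. Since $\int(\rho+\tilde\rho)(\rho+\tilde\rho)''\,dc\le0$, we find
\[
\int[|Y\phi|^2]\,[|Y|^4|\tilde\phi|^2]\,dc\lesssim N^2 .
\]
The periods are bounded above and below, so $\sup_{\gamma_c}|f|^2\lesssim[|f|^2+|Xf|^2]$. Cauchy--Schwarz on each curve and then in $c$ gives
\be\label{bil}
\int|f|\,|Y|^2\,|\tilde\phi|\,|Y\phi|\lesssim N .
\ee

\emph{Step 2: the critical points.} Let $D$ be a differential operator of order two. Then $\phi':=(\Delta-1)^{-1}D\phi$ is a quasimode, and
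\[
N^{-2}D\phi=-i\nu N^{-2}\sum_j(X\cdot\ve_j)\,\ve_j\phi'+\cO(1/N).
\]
The right side is a combination of quasimodes with smooth coefficients $X\cdot\ve_j=O(|Y|)$. Iterate four times, noting that derivatives falling on coefficients contribute $\cO(1/N)$. For any $D$ of order $p\ge8$, it follows that $N^{-p}D\phi$ equals $\cO(1/N)$ plus a finite sum of quasimodes multiplied by smooth functions $b$, with $|b|\lesssim|Y|^4$ and $|\nabla b|\lesssim|Y|^3$.

In each top order term of $(1-\Delta)^{n-1}(\phi_1\phi_2)$, one factor carries at least eight derivatives. So this expression equals $N^{2n-2}\sum b\,\phi\tilde\phi+\cO(N^{2n-2})$, with quasimodes $\phi,\tilde\phi$. Consequently
\[
(1-\Delta)^n(\phi_1\phi_2)=-N^{2n-2}\sum b\,\Delta(\phi\tilde\phi)+\cO(N^{2n}).
\]

\emph{Step 3: conclusion.} It remains to show $|\int fb\,\Delta(\phi\tilde\phi)|\lesssim N^2$. We have $|Y|^2\Delta=X^2+Y^2+D_1$, where $D_1$ is a smooth first order operator. The function $b/|Y|^2$ is Lipschitz and $O(|Y|^2)$. Since $\|\phi\tilde\phi\|_1\lesssim N^2$, the term with $D_1$ is $O(N^2)$. So is the term with $X^2$, after one integration by parts. Finally, $Y\phi/N$ and $Y\tilde\phi/N$ are quasimodes, so \eqref{bil} bounds the contribution of each term of
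\[
Y^2(\phi\tilde\phi)=\tilde\phi\,Y(Y\phi)+2(Y\tilde\phi)(Y\phi)+\phi\,Y(Y\tilde\phi)
\]
by $CN^2$. This proves \eqref{goal}.
\end{proof}

\end{document}
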